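\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{The Randomized Competitive Ratio of Online Weighted Throughput}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online weighted throughput maximization, where jobs arrive over time, may be preempted, and pay their weight only if they finish by their deadline. When every job has slack $\eps$, the best known competitive ratio is $O(1/\eps)$, and this is optimal for deterministic algorithms on one machine. We show that the randomized ratio is $\Theta(\log(2/\eps))$ on any number of machines, even unrelated ones, and that the deterministic ratio on $m$ identical machines is $\eps^{-1/m}$ up to logarithmic factors. We then drop the slack assumption, and determine the randomized ratio on identical machines for \textit{every} prescribed set of (size, weight) pairs. It is $\Theta(\kappa)$, where $\kappa$ is the length of the longest sequence of pairs along which the weight at least doubles and the weight per unit of size at least halves. This parameter plays the role of the nesting depth in the work of Borodin and Karavasilis \cite{BK} on interval selection. Finally, for intervals with weights in $[1,W]$, the setting of Canetti and Irani \cite{CI}, we show that the randomized ratio is exactly $1+\ln W$.
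\end{abstract}

\section{Introduction}

We consider the problem of scheduling an overloaded system online. Each job is revealed at its release time, together with its size, weight and deadline. The algorithm may pause a job and resume it later, and wants to maximize the total weight of the jobs that finish on time. No constant competitive ratio is possible in general, and two restrictions have been studied since the 1990s. One gives every job some \textit{slack}, so that its time window is at least $1+\eps$ times its size. The other limits which weights can occur with which sizes. We determine the randomized competitive ratio, up to constant factors, under each of them.

Our starting point is the paper of Borodin and Karavasilis \cite{BK} on selecting intervals that arrive in any order. They measure an instance by how deeply its intervals can nest, and show that each level costs a constant. Their algorithm gives up an interval for one nested inside it, and the analysis transfers the old charges to the new interval. Their adversary profits at every level, while the algorithm can hold only one interval. For weights, they select one class of intervals at random, online. We carry this approach over to jobs with deadlines, which they do not consider. The main work is to find the right notion of a level, and to be constant-competitive on a single level.

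\medskip\noindent\textbf{Related Work.}
Let $W$, $P$ and $D$ be the ratios of the largest to the smallest weight, size and density (weight divided by size). On one machine the deterministic ratio is $(1+\sqrt D)^2$ \cite{Baruah,Dover}. Koren and Shasha \cite{MOCA} show that it becomes $\Theta(\log D)$ on many machines. For intervals (jobs that fill their whole window), Canetti and Irani \cite{CI} place the randomized ratio between $\Omega(\sqrt{\log\nu/\log\log\nu})$ and $O(\log\nu)$, where $\nu=\min\{W,P\}$. D\"urr et al.\ \cite{DJT} cite these as the known randomized bounds, and ask about general jobs. The order $\Theta(\min\{\log D,\log P\})$ has also been quoted for randomized algorithms on one machine (see \cite{KP00}), and we claim no priority for it.

Kalyanasundaram and Pruhs \cite{KP00} show that speed $1+\eps$ gives a ratio that depends only on $\eps$. With slack $\eps$, Lucier et al.\ \cite{LMNY} obtain $O(1/\eps^2)$. Eberle \cite{Eberle} has the best known bound, $O(1/\eps)$, and it holds on unrelated machines. The matching lower bound of Chen et al.\ \cite{CEMSS} is for deterministic algorithms on one machine. This leaves open whether randomization, or several identical machines, can beat $1/\eps$.

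Without slack, constant ratios are known for particular weights. For unit weights, Kalyanasundaram and Pruhs \cite{KP03} give a randomized algorithm on one machine, and Moseley et al.\ \cite{MPSZ} give a deterministic one on $m\geq2$ machines. For intervals, Woeginger \cite{Woeginger} and Fung et al.\ \cite{FPZ} handle equal sizes, weights that are convex in the size (C-benevolent), and weights that are non-increasing in the size (D-benevolent). Borodin et al.\ \cite{BHM} recently extended the last two cases to jobs, in the model where an interrupted job must restart. We know of no earlier characterization of the weights that allow a constant ratio.

\medskip\noindent\textbf{Our results.}
With slack $\eps$, we give a randomized $O(\log(2/\eps))$-competitive algorithm for unrelated machines, and a matching lower bound for every number of identical machines (Theorems \ref{thm:slack} and \ref{thm:slacklb}). Deterministically, we obtain $O(m\eps^{-1/m})$ on $m$ identical machines, and show that the exponent is optimal (Theorems \ref{thm:det} and \ref{thm:detlb}). The same bounds hold with speed $1+\eps$ in place of slack.

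Without slack, we show that for every set of allowed (size, weight) pairs and every $m$, the randomized ratio is $\Theta(\kappa)$, where $\kappa$ is the \textit{depth} of the set (Theorem \ref{thm:depth}). Unit, proportional, C-benevolent and D-benevolent weights all have depth one, as do equal sizes. As a consequence, one algorithm achieves the optimal order $\log\min\{W,P,D,n/m,1/\eps\}$ on $n$ jobs, without knowing these parameters (Theorem \ref{thm:param}). For intervals we obtain the exact ratio $1+\ln W$. We also raise the randomized lower bound for $k$ different lengths from $\Omega(\sqrt k)$ to $k$, so the $2k$ upper bound of \cite{BK} is within a factor of two of optimal.

\medskip\noindent\textit{Organization of the paper.}
Section 2 fixes the model. Section 3 contains the upper and lower bounds for jobs with slack. Section 4 treats jobs without slack, and the special case of intervals. Section 5 lists what remains open.

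\section{Preliminaries}

An instance is a finite set of jobs. Job $j$ has a \textit{window} $[r_j,d_j)$, a size $p_j>0$ and a weight $w_j>0$, all revealed at time $r_j$. Its \textit{laxity} is $\ell_j=d_j-r_j-p_j\geq0$, and its \textit{density} is $\rho_j=w_j/p_j$. It is completed if it is processed for $p_j$ time within its window. At any time a machine processes at most one job, and a job uses at most one machine. Migration is allowed, although our randomized algorithms do not use it. The $m$ machines are identical unless we say otherwise.

A job is \textit{loose} if $\ell_j\geq p_j$, and \textit{urgent} otherwise. An instance has \textit{slack} $\eps\in(0,1]$ if $\ell_j\geq\eps p_j$ for all $j$. On \textit{unrelated} machines the size of $j$ on machine $h$ is $p_{hj}\in(0,\infty]$, and a unit of time there completes a $1/p_{hj}$ fraction of $j$. Laxity and density then depend on $h$, and the slack condition applies whenever $p_{hj}$ is finite.

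We write $ALG$ and $OPT$ for the weight completed by the algorithm and by an optimal schedule, and $w(A)$ for the total weight of a set $A$. An algorithm is $C$-competitive if $OPT\leq C\cdot\E[ALG]$ on every instance, so the adversary is oblivious. Logarithms are to base two. All hidden constants are absolute, and we have not tried to optimize them.

Giving the algorithm speed $1+\eps$ divides all sizes by $1+\eps$, which creates slack $\eps$. Our upper bounds for slack therefore hold for speed. So do our lower bounds, because their offline schedules reserve the whole window of each job they complete.

We will use the following form of \textit{classify and randomly select}, taken from \cite[Section 4]{BK}.

\begin{lemma}\label{lem:select}
Suppose that a deterministic online rule divides the input into parts, and that each part has its own online algorithm. If $u$ parts appear, we can obtain a $1/u$ fraction of the total expected gain of these algorithms, without knowing $u$.
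\end{lemma}
\begin{proof}
When the $s$th part first appears, abandon all work and switch to its algorithm with probability $1/s$. That algorithm is run from start to finish with probability $\frac1s\prod_{t=s+1}^{u}(1-\frac1t)=\frac1u$.
\end{proof}

\section{Jobs with Slack}

\subsection{Upper Bounds}

Algorithm \ref{alg:slack} has an integer parameter $g\geq1$ and a real parameter $\beta\geq2$. The machines are divided into groups, each consisting of between $g$ and $2g$ identical machines. Each job is \textit{permitted} on some of the groups. When we discuss one group, sizes, laxities and densities refer to that group.

Two permitted jobs are \textit{rivals} on a group if their densities differ by a factor of less than $\beta$. Each group keeps a set of \textit{active} jobs, no two of which are rivals. A permitted job $j$ is \textit{available} to the group during $[r_j,r_j+\ell_j/2]$, as long as it has never been admitted anywhere. Admitting jobs early in their windows and running them by density is standard \cite{LMNY,Eberle}. The difference here is that a job competes for admission only with its rivals, and only by weight.

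\begin{algorithm}[H]
\caption{}\label{alg:slack}
\begin{algorithmic}
\State At all times, each group runs its $g$ densest active jobs (all of them, if there are fewer).
\State On a release, a completion or a deadline:
\State Deactivate the jobs that are completed or have reached their deadline
\While{some $j$ available to a group $h$ weighs at least twice its active rivals on $h$ together}
\State Admit $j$ to $h$, making it active, and evict these rivals
\EndWhile
\end{algorithmic}
\end{algorithm}

Fix an optimal schedule that works only on jobs it completes. We say that it \textit{earns} at rate $\rho_j$ while it runs $j$, so its total earnings are $OPT$.

\begin{lemma}\label{lem:slack}
Suppose that on every group, all permitted jobs have $\ell_j\geq16\beta^{-g}p_j$, and the densities of any two rivals are within a factor $\gamma\geq2$. Then the optimal schedule earns at most $148g\gamma\cdot ALG$ by running jobs on groups where they are permitted.
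\end{lemma}
\begin{proof}
Let $A_h$ be the set of jobs admitted to group $h$, and let $A$ be the disjoint union of these sets. Let $\rho^*(t)$ be the largest density active on $h$ at time $t$, or $0$ if no job is active. The densest active job is always running, so
\begin{equation}\label{eq:top}
\int\rho^*(t)\,dt\leq w(A_h).
\end{equation}

\begin{proposition}\label{prop:finish}
$ALG\geq w(A)/4$.
\end{proposition}
An admitted job evicts at most half its own weight, so the evicted jobs weigh at most $w(A)/2$. Now consider a job $j$ that is still active and unfinished at its deadline. It was active for at least $p_j+\ell_j/2$ time, so it waited for more than $\ell_j/2\geq8\beta^{-g}p_j$. Its weight is therefore covered by a charge of $\beta^g\rho_j/8$ per unit of waiting time. Active densities are a factor of at least $\beta$ apart, so the jobs waiting on $h$ at time $t$ have total density at most $2\beta^{-g}\rho^*(t)$. By (\ref{eq:top}), the charges on $h$ add up to at most $w(A_h)/4$. All other admitted jobs are completed.

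\begin{proposition}\label{prop:blocked}
On each machine of group $h$, the optimal schedule earns at most $18\gamma\,w(A_h)$ from permitted jobs outside $A$.
\end{proposition}
Let $j$ be such a job. It has at most two active rivals at a time, since the densities of three would span a factor of at least $\beta^2$. Active sets change only at events, and $j$ is never admitted. Hence, at every time in $[r_j,r_j+\ell_j/2]$, it has an active rival of weight more than $w_j/4$.

\textit{Case 1: $j$ is loose.} Then $\rho^*(t)\geq\rho_j/\gamma$ during the first quarter of its window. For $x>0$, let $B_x=\{t:\rho^*(t)\geq x/\gamma\}$. Extend every maximal interval of $B_x$ to the right, to four times its length. The result covers the windows of all jobs of this case with density at least $x$. The earnings from this case are thus at most $\int_0^\infty4|B_x|\,dx=4\gamma\int\rho^*\leq4\gamma\,w(A_h)$.

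\textit{Case 2: $j$ is urgent.} Assign $j$ to a rival $i$ that is active at time $r_j$ and has $w_j<4w_i$. While $i$ remains active, $j$ earns at rate at most $\gamma\rho^*(t)$. Over all jobs this contributes at most $\gamma\,w(A_h)$. Suppose that $j$ runs $u>0$ time units after $i$ becomes inactive. Then $u<2p_j<8\gamma p_i$, and $\rho_j\leq\min\{\gamma\rho_i,8w_i/u\}$. So after that moment, the jobs assigned to $i$ together earn at most
\[
\gamma\rho_ip_i+\int_{p_i}^{8\gamma p_i}\frac{8w_i}{u}\,du=(\gamma+8\ln(8\gamma))\,w_i\leq13\gamma\,w_i .
\]
Summing over $i\in A_h$ and adding the two cases gives Proposition \ref{prop:blocked}.

The jobs of $A$ earn at most $w(A)$, and a group has at most $2g$ machines. The total is at most $(1+36g\gamma)\,w(A)$, and Proposition \ref{prop:finish} completes the proof.
\end{proof}

\begin{theorem}\label{thm:slack}
There is a randomized $O(\log(2/\eps))$-competitive algorithm for instances with slack $\eps$ on unrelated machines. It does not need to know $\eps$.
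\end{theorem}
\begin{proof}
Make every machine a group, with $g=1$. For a machine--job pair with finite size $p$, laxity $\ell$ and density $\rho$, let $K$ be the least number in $\{2,4,8,\dots\}$ with $2^{K-1}\geq16p/\ell$. Put the pair in the part $(K,\lfloor\log\rho\rfloor\bmod K)$. Since $K\leq2\log(32/\eps)$, there are at most $4\log(32/\eps)$ parts.

For each part, use Algorithm \ref{alg:slack} with $\beta=2^{K-1}$, permitting only the pairs of that part. Two densities in a part differ by a factor of less than $2$, or of more than $\beta$. So Lemma \ref{lem:slack} applies with $\gamma=2$. The optimal earnings on the parts add up to $OPT$, and we finish with Lemma \ref{lem:select}.
\end{proof}

\begin{theorem}\label{thm:det}
For known slack $\eps$ and $m$ identical machines, there is a deterministic algorithm with competitive ratio $O(m\eps^{-1/m})$ if $m\leq\log(16/\eps)$, and $O(\log(2/\eps))$ otherwise.
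\end{theorem}
\begin{proof}
Permit every job on every group, and apply Lemma \ref{lem:slack} with $g=\min\{m,\lceil\log(16/\eps)\rceil\}$ and $\beta=\gamma=\max\{2,(16/\eps)^{1/g}\}$.
\end{proof}

\subsection{Lower Bounds}

All our randomized lower bounds use one construction. Each round offers a nested family of jobs, and the algorithm must choose among them before it learns how long the round lasts. Batches of zero-laxity jobs at several scales go back to the deterministic bound of Koren and Shasha \cite{MOCA}. We draw the round lengths independently, from the kind of distribution that is hard for online search \cite{EFKT}.

Fix sizes $0<x_1<\dots<x_k$ and weights $0<v_1<\dots<v_k$. Put $x_0=v_0=0$, $\sigma_i=v_i/x_i$, and
\[
S=\sum_{i=1}^k\Big(1-\frac{v_{i-1}}{v_i}\Big),\qquad B=\max_{i}\sum_{l=1}^{i}\frac{\sigma_i}{\sigma_l}.
\]
Let $X_1,\dots,X_N$ be independent, with values in $\{x_1,\dots,x_k\}$ and $\Pr[X_s\geq x_i]=v_1/v_i$. Round $s$ is the interval $[t_s,t_{s+1})$, where $t_1=0$ and $t_{s+1}=t_s+X_s$. At the start of each of the $N$ rounds, and for each $i$, we release $m$ jobs of size $x_i$, weight $v_i$ and laxity zero.

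\begin{lemma}\label{lem:lb}
On this instance $\E[OPT]\geq mNv_1S$, and every online algorithm has $\E[ALG]\leq m(Nv_1B+v_k)$. In particular, no randomized algorithm for intervals with these sizes and weights has a ratio below $S/B$.

Suppose also that the $x_i$ are integers, $x_1=1$ and $\eps x_k\leq\frac12$. If we divide all sizes by $1+\eps$ and keep the windows, the bound on $\E[ALG]$ at most doubles.
\end{lemma}
\begin{proof}
In each round, an offline schedule can complete the $m$ jobs whose windows equal that round. The expected weight of one such job is $\sum_i(v_i-v_{i-1})\Pr[X_s\geq x_i]=v_1S$.

Fix the random bits of the algorithm. Call $j$ \textit{live} in round $s$ if $r_j\leq t_s<d_j$ and $j$ is processed throughout $[t_s,\min\{d_j,t_s+x_1\})$. At most $m$ jobs are live. Nothing is released in $(t_s,t_s+x_1)$, so the live jobs are determined by $X_1,\dots,X_{s-1}$ and are independent of $X_s$.

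Spread the weight of each completed job evenly over its window. A job of weight $v_i$ contributes to round $s$ only if it is live, and then it contributes at most $\sigma_i\min\{X_s,x_i\}$. We have
\[
\sigma_i\,\E[\min\{X_s,x_i\}]=\sigma_i\sum_{l=1}^{i}(x_l-x_{l-1})\frac{v_1}{v_l}\leq v_1\sum_{l=1}^{i}\frac{\sigma_i}{\sigma_l}\leq v_1B.
\]
So each round receives at most $mv_1B$ in expectation. The weight that falls after $t_{N+1}$ belongs to jobs live in round $N$, and is at most $mv_k$. This bounds $\E[ALG]$, and letting $N\to\infty$ gives the ratio $S/B$.

In the second setting all windows and rounds have integer endpoints, and every laxity is at most $\frac12$. A completed job whose window meets round $s$ is thus processed for at least half of $[t_s,t_s+1)$. Now call a job live if it is processed for at least half of this interval. At most $2m$ jobs are live, and the same argument applies.
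\end{proof}

\begin{theorem}\label{thm:slacklb}
For every $m$ and $\eps\in(0,1]$, no randomized algorithm has a ratio below $\frac1{24}\log(2/\eps)$ on instances with slack $\eps$, even if $W$, $P$, $D$ and $n/m$ are all at most $1/\eps$.
\end{theorem}
\begin{proof}
The claim is trivial for $\eps>\frac12$. Otherwise let $k$ be the largest integer with $4^{k-1}\leq1/(2\eps)$. Use the second part of Lemma \ref{lem:lb} with $x_i=4^{i-1}$, $v_i=2^{i-1}$ and $N=2^{k-1}$. The four parameters are at most $4^{k-1}$. Since $S=(k+1)/2$ and $B\leq2$, we get $\E[OPT]\geq mN(k+1)/2$ and $\E[ALG]\leq6mN$. Finally, $k+1\geq\frac12\log(2/\eps)$.
\end{proof}

Against deterministic algorithms we nest one level for each machine. A single level sets a long job against a stream of short ones of growing weight, as in \cite{Ting,DJT}.

\begin{theorem}\label{thm:detlb}
Every deterministic algorithm for slack $\eps$ on $m$ identical machines has competitive ratio $\Omega(\eps^{-1/m}/\log(2/\eps))$.
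\end{theorem}
\begin{proof}
Let $x=\eps^{-1/m}/2$. We may assume $x\geq4$, since the claim is trivial otherwise. Let $R\geq2$ be the largest integer for which $L=R(1+\lceil\log R\rceil)$ is at most $x$. Then $R=\Omega(x/\log x)$. A job of level $q\in\{0,\dots,m\}$ has a window of length $L^q$ and size $L^q/(1+\eps)$. Its laxity is less than $\eps L^m\leq2^{-m}\leq1/(m+1)$. A job is \textit{dead} once it has been unprocessed, within its window, for longer than its laxity. Dead jobs are not completed.

A \textit{game} of level $q$ and weight $v$ releases one job $J$ of that level and weight, and lasts for the window of $J$. Its \textit{ancestors} are the jobs of the $m-q$ games that enclose it. If $q\geq1$, it also plays subgames of level $q-1$, back to back from the start of the window. Let $Y$ be the total value of the subgames played so far. The next subgame has weight $\max\{v,Y\}/R$. No further subgame is started once $Y\geq Rv$, or $J$ is dead, or an ancestor is dead. The \textit{value} of the game is $V=\max\{v,Y\}$ for the final $Y$, with $Y=0$ at level $0$. An offline schedule can gain $V$ from the game on a single machine.

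The value of a subgame is at least its weight. So $Y\geq v$ after $R$ subgames, and $Y$ at least doubles with every $R$ further ones. At most $L$ subgames are played, and they fit in the window.

We claim that the algorithm gains at most $2qV/R+v$ from a game, and at most $2qV/R$ if no ancestor is dead when the game ends. At level $0$, the job $J$ and its $m$ ancestors share one unit of time on $m$ machines. One of them is unprocessed for at least $1/(m+1)$ time and is dead, which gives the claim. At level $q\geq1$, the stronger bound applies to every subgame but the last, and the last has weight at most $V/R$. The subgames therefore yield at most $(2q-1)V/R$, and $J$ yields at most $v$. If no ancestor is dead, then either $J$ is dead or $v\leq V/R$. This proves the claim.

A game of level $m$ has no ancestors, so it forces the ratio $R/(2m)$. The theorem follows because $m\log x\leq\log(1/\eps)$.
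\end{proof}

\section{Jobs without Slack}

We now allow arbitrary laxities, including zero, and restrict the sizes and weights instead.

\begin{definition}[\textit{Depth}]
A \textit{catalog} is a nonempty set $T$ of (size, weight) pairs, known to the algorithm. An instance is \textit{over} $T$ if $(p_j,w_j)\in T$ for all $j$. A \textit{tower} is a sequence of pairs, each having at least twice the weight and at most half the density of the one before. The \textit{depth} $\kappa(T)$ is the supremum of the lengths of the towers in $T$.
\end{definition}

\begin{definition}[\textit{Staircase}]
The \textit{cell} of a job is $(a_j,c_j)=(\lfloor\log w_j\rfloor,\lfloor\log\rho_j\rfloor)$, and $a_j$ is its \textit{class}. A set of cells is a \textit{staircase} if any two of its cells $(a,c)$ and $(a',c')$ with $a<a'$ have $c\leq c'$.
\end{definition}

Staircases will serve as our levels. Note that a job in cell $(a,c)$ has $2^{a-c-1}<p_j<2^{a-c+1}$.

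\subsection{Staircases}

Fix a staircase. A cell is \textit{shared} if another cell of the staircase has the same second coordinate, and \textit{private} otherwise. We use the same words for the jobs in these cells. Each class has at most two shared cells, because a shared cell has the largest or the smallest $c$ in its class.

Theorem \ref{thm:slack} handles the loose jobs, so consider the urgent ones. We first align their windows, using the folklore pair of shifted dyadic grids. For $\theta\in\{0,\frac13\}$ and $k\in\mathbb Z$, the \textit{$\theta$-grid of spacing $2^k$} is $2^k(\mathbb Z+(-1)^k\theta)$. For fixed $\theta$, each grid contains the coarser ones. Points from the two different grids of spacing $2^k$ are at least $2^k/3$ apart. For an urgent job $j$, take the least $k$ with $2^k\geq8p_j$, and call $j$ \textit{$\theta$-aligned} if $[r_j,d_j]$ misses the $\theta$-grid of spacing $2^k$. Since $d_j-r_j<2p_j$, every urgent job is aligned for some $\theta$.

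Fix $\theta$ and keep only the aligned jobs. Let $\lambda_j$ be the largest integer power of two that is at most $\ell_j/4$. Round $r_j$ up and $d_j$ down to the $\theta$-grid of spacing $\lambda_j$, and call the resulting half-open interval $I_j$. If $\ell_j=0$, let $\lambda_j=0$ and let $I_j$ be the window. Then
\begin{equation}\label{eq:len}
p_j+2\lambda_j\leq|I_j|<2p_j .
\end{equation}
Write $i\prec j$ if $8p_i\leq\lambda_j$. This relation is transitive, and it implies $p_j>32p_i$. By alignment,
\begin{equation}\label{eq:nest}
\text{if $i\prec j$, then the closure of $I_i$ contains no endpoint of $I_j$.}
\end{equation}
In particular, if $i\prec j$ and the two intervals meet, then $I_i\subset I_j$.

We use two single-machine algorithms. In both, job $j$ is \textit{presented} at the left endpoint of $I_j$. Intervals that end at a given time are handled before the presentations at that time. Algorithm \ref{alg:greedy} applies the containment rule of \cite{BK} within a class, and otherwise prefers the heavier class, as in \cite{Woeginger}.

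\begin{algorithm}[H]
\caption{}\label{alg:greedy}
\begin{algorithmic}
\State Hold at most one job $i$, and process it. Let it go when $I_i$ ends.
\State On the presentation of $j$:
\If{no job is held, or $a_j>a_i$, or ($a_j=a_i$ and $I_j\subseteq I_i$)}
\State Hold $j$, discarding $i$ if there is one
\Else\ discard $j$
\EndIf
\end{algorithmic}
\end{algorithm}

Algorithm \ref{alg:stack} looks only at private jobs, and keeps one stack per class. The rule for a single stack is adapted from the algorithm \textsc{Lax} of \cite{KP03}, and Proposition \ref{prop:push} adapts an argument about three nested jobs from \cite{KP03,MPSZ}.

\begin{algorithm}[H]
\caption{}\label{alg:stack}
\begin{algorithmic}
\State At all times, select the top job of the heaviest class with a nonempty stack.
\State Process the selected job if it is unfinished. Pop a job when its interval ends.
\State On the presentation of a private job $j$, let $u$ and $v$ be the top and second job of stack $a_j$:
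\If{the stack is empty or $j\prec u$} push $j$
\ElsIf{$\lambda_j>\lambda_u$, and either there is no $v$ or $j\prec v$} replace $u$ by $j$
\Else\ discard $j$
\EndIf
\end{algorithmic}
\end{algorithm}

Each job in a stack is $\prec$ the jobs below it. By (\ref{eq:nest}) their intervals are nested, and the top one ends first.

\begin{theorem}\label{thm:stair}
For every staircase and every $m$, there is a randomized $O(1)$-competitive algorithm for the instances whose cells lie in that staircase.
\end{theorem}
\begin{proof}
With probability $\frac12$, run the algorithm of Theorem \ref{thm:slack} on the loose jobs, which have slack $1$. Otherwise choose $\theta$ uniformly, and send each aligned urgent job to an independent, uniformly random machine. A fair coin decides whether the machines run Algorithm \ref{alg:greedy} or Algorithm \ref{alg:stack}. The choice of $\theta$ loses a factor of at most two. It therefore suffices to fix $\theta$, and to assume that all jobs are urgent and aligned.

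Call a set $O$ of jobs \textit{sparse} if (i) any two of its jobs whose intervals meet are comparable under $\prec$, and (ii) for every interval $J$, the jobs $j\in O$ with $I_j\subseteq J$ have total size at most $4|J|$.

\begin{proposition}\label{prop:sparse}
On each machine, the heaviest sparse set of jobs sent to it has expected weight at least $OPT/(536m)$.
\end{proposition}
Consider only the jobs completed by an optimal schedule. Say that $i\neq j$ \textit{obstructs} $j$ if $I_i$ meets $I_j$, $p_i\geq p_j$ and $j\not\prec i$. Then $\ell_i\leq8\lambda_i<64p_j$. The window of $i$ contains a segment of length $p_j+\ell_i<65p_j$ that meets $I_j$, and $i$ is processed for at least $p_j$ time in it. All these segments lie in one interval of length $132p_j$. Hence at most $132m$ jobs obstruct $j$.

Let $E_j$ be the set of times in $I_j$ at which the optimal schedule runs $j$. Then $|E_j|\geq p_j-2\lambda_j\geq p_j/2$, and no time lies in more than $m$ of these sets. Mark each job sent to our machine independently with probability $1/268$, so that the overall probability is $q=1/(268m)$. Keep a marked job $j$ if no marked job obstructs it, and the sets $E_i$ of the other marked jobs cover at most half of $E_j$. Given that $j$ is marked, the first condition fails with probability at most $132mq$. By Markov's inequality, the second fails with probability at most $2mq$. So $j$ is kept with probability at least $q/2$. The kept jobs satisfy (i). They satisfy (ii) because they own disjoint subsets of their intervals, of measure at least $p_j/4$ each. This proves the proposition.

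\medskip
From now on, fix a machine, the jobs sent to it, and a sparse set $O$ among them. Let $G$ and $H$ be the gains of Algorithms \ref{alg:greedy} and \ref{alg:stack} on it. We will show that $w(O)$ is at most a constant times $G+H$.

For a class $a$ that has private jobs, let $s_a$ and $\bar s_a$ be their smallest and largest sizes. Let $\Lambda_a$ be the largest number of them with pairwise disjoint intervals, and let $\Lambda=\sum_a2^a\Lambda_a$. Sums involving these quantities range over such classes. For every job $i$,
\begin{equation}\label{eq:geo}
\sum_{a<a_i}\frac{2^a}{s_a}\leq4\rho_i\leq\frac{8\cdot2^{a_i}}{p_i}.
\end{equation}
Indeed, if the shortest private job of class $a$ is in cell $(a,c)$, then $2^a/s_a<2^{c+1}$. These values of $c$ are distinct because the cells are private, and they are at most $c_i$ by the staircase property.

\begin{proposition}\label{prop:greedy}
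The shared jobs of $O$ weigh at most $80G$, and $\Lambda\leq36G$.
\end{proposition}
A \textit{run} of Algorithm \ref{alg:greedy} is a maximal sequence of held jobs of one class, each replacing the one before. Give a run of class $b$ a charge of $2^b$. As in \cite{BK}, a replaced job transfers all its charges to its replacement. A run ends with a completed job or with a move to a heavier class. So a completed job of class $b$ collects at most $2^{b+1}$, and the total charge is at most $2G$.

Assign each job to the run that is current just after its presentation. Consider a run of class $b$, with first job $i$, and let $e$ be the right endpoint of the interval of its last job. Every job $j$ assigned to it has $a_j\leq b$ and is presented before time $e$. There are two cases.

\textit{Case 1: $I_j$ ends at $e$ or later.} Any two such intervals meet. By (i), those in $O$ have sizes more than a factor of $32$ apart, so they lie in distinct cells. The shared ones thus weigh at most $2\sum_{a\leq b}2^{a+1}=8\cdot2^b$. A family of disjoint intervals contains at most one job of this case.

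\textit{Case 2: $I_j$ ends before $e$.} Then $I_j\subseteq I_i$. Also $a_j<b$, because a job of class $b$ ends no earlier than the job held just after its presentation, and hence no earlier than $e$. The staircase property gives $\rho_j<2\rho_i$. By (ii) and (\ref{eq:len}), the jobs of $O$ in this case weigh at most $2\rho_i\cdot8p_i\leq32\cdot2^b$. A disjoint family of private jobs of class $a$ contains at most $2p_i/s_a$ jobs of this case.

The run therefore accounts for shared jobs of $O$ of weight at most $40\cdot2^b$. Fix a largest disjoint family of private jobs in each class. By (\ref{eq:geo}), the run contributes at most $\sum_{a\leq b}2^a+2p_i\sum_{a<b}2^a/s_a\leq18\cdot2^b$ to $\Lambda$. Summing over the runs proves the proposition.

\medskip
We turn to Algorithm \ref{alg:stack}. A \textit{survivor} is a job that is popped, so it stays in its stack throughout its interval. Let $U_a$ be the number of survivors of class $a$. It equals both the number of pops and the number of pushes of stack $a$. Let $O_a$ be the set of private jobs of class $a$ in $O$.

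\begin{proposition}\label{prop:push}
$|O_a|\leq6U_a+2\Lambda_a$.
\end{proposition}
Divide the private jobs of class $a$ into \textit{phases}: take the earliest right endpoint, remove all jobs presented before that time, and repeat. The intervals that supply these endpoints are disjoint, so there are at most $\Lambda_a$ phases. Each phase is consecutive in the order of presentation, and its intervals have a common point.

Suppose that $x,y\in O_a$ are in one phase, and $x$ is presented first. Then $I_x$ contains the left endpoint of $I_y$, so (i) and (\ref{eq:nest}) give $y\prec x$. Split the jobs of $O_a$ in each phase into consecutive triples, leaving at most two jobs over. It suffices to show that for each triple $x,y,z$, stack $a$ has a push or a pop between the presentations of $x$ and $z$, inclusive.

Suppose it has neither. When $x$ is presented, the stack then has a top job $u$, and $I_u$ contains the left endpoint of $I_x$. By (\ref{eq:nest}), $\lambda_x<8p_u$. If there is a second job $v$, it remains second, and $8p_y\leq\lambda_x<8p_u\leq\lambda_v$ shows that $y\prec v$. So after $y$ is presented, the top job has $\lambda$ at least $\lambda_y$. Replacements preserve this. Since $z\prec y$, the job $z$ is pushed, a contradiction.

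\begin{proposition}\label{prop:survive}
$\sum_a2^aU_a\leq H+36\Lambda$.
\end{proposition}
We build a finite set of times $Z_a$. First include a common point of each phase of class $a$. For each $b>a$, the intervals of the private jobs of class $b$ are covered by at most $\Lambda_b$ segments of length $4\bar s_b$, one per phase. For each segment add at most $1+2\bar s_b/s_a$ points, so that the whole segment is within distance $s_a$ of $Z_a$. Applying (\ref{eq:geo}) to the longest private job of each class $b$ gives
\[
\sum_a2^a|Z_a|\leq\sum_b\Lambda_b\Big(\sum_{a\leq b}2^a+2\bar s_b\sum_{a<b}\frac{2^a}{s_a}\Big)\leq18\Lambda .
\]
It remains to show that at most $2|Z_a|$ survivors of class $a$ are unfinished.

The \textit{trace} of such a survivor $j$ is the nonempty set $I_j\cap Z_a$. Two survivors whose intervals meet are in the stack together, so they are comparable and nested. The traces thus form a laminar family, which has at most $2|Z_a|$ distinct members. The survivors with a given trace form a chain under $\prec$. We show that all but the smallest of them are completed.

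Let $j'\prec j$ have the same trace, and put $\delta=\lambda_j/4$. Then $s_a\leq|I_{j'}|\leq\delta$. Suppose that $j$ is not selected at time $t\in I_j$. Either $t$ lies in the interval of a private job of a heavier class, or it lies in the interval of a private job $i\prec j$ of class $a$. In the latter case $I_i$ meets $Z_a$ and $|I_i|\leq\delta$. In both cases $t$ is within $\delta$ of a point of $Z_a$. That point is in $I_{j'}$ or outside $I_j$. So $t$ is within $\delta$ of $I_{j'}$ or of an endpoint of $I_j$. Such times have measure at most $5\delta\leq2\lambda_j$, and $j$ is completed by (\ref{eq:len}). This proves the proposition.

\medskip
By Propositions \ref{prop:greedy}, \ref{prop:push} and \ref{prop:survive},
\[
w(O)\leq80G+\sum_a2^{a+1}|O_a|\leq80G+12H+436\Lambda\leq15776\,G+12H .
\]
We take expectations, apply Proposition \ref{prop:sparse}, and sum over the $m$ machines.
\end{proof}

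\subsection{Arbitrary Catalogs}

\begin{theorem}\label{thm:depth}
For every catalog $T$ and every $m$, the optimal randomized competitive ratio for instances over $T$ is at least $(\kappa(T)+1)/4$ and at most $O(\kappa(T))$. In particular, it is finite if and only if $T$ has finite depth.
\end{theorem}
\begin{proof}
Let $\kappa=\kappa(T)$ be finite. Order the cells of $T$ by putting $(a,c)$ before $(a',c')$ when $a<a'$ and $c>c'$. Taking one pair of $T$ from every second cell of a chain gives a tower, so chains have at most $2\kappa$ cells. Group the cells by the length of the longest chain that ends in them. This gives at most $2\kappa$ antichains, and an antichain is a staircase. The optimal values of these parts add up to at least $OPT$. The upper bound follows from Theorem \ref{thm:stair} and Lemma \ref{lem:select}.

For the lower bound, apply Lemma \ref{lem:lb} to any tower of length $k$. Its sizes and weights increase, $S\geq(k+1)/2$, and $B\leq2$.
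\end{proof}

For example, let the weight be a function $f$ of the size. If $f$ is non-increasing, or $f(p)/p$ is non-decreasing, the depth is one. If $f(p)=p^\alpha$ on $[1,P]$ with $0<\alpha<1$, the depth is $1+\lfloor\min\{\alpha,1-\alpha\}\log P\rfloor$.

The next algorithm is not given a catalog. Here $\eps$ is the largest slack of the instance, and $1/\eps=\infty$ if some job has laxity zero.

\begin{theorem}\label{thm:param}
There is a randomized algorithm with competitive ratio $O(\log(2+\mu))$, where $\mu=\min\{W,P,D,n/m,1/\eps\}$, that knows none of these five quantities in advance. This dependence on $\mu$ is optimal for every $m$.
\end{theorem}
\begin{proof}
The lower bound is Theorem \ref{thm:slacklb}. For the upper bound we choose at random among five algorithms, one per parameter. Theorem \ref{thm:slack} handles $\eps$. Fixing $a$, fixing $a-c$, or fixing $c$ defines a staircase. The instance meets at most $\log W+2$, $\log P+3$ and $\log D+2$ staircases of these three kinds, so Theorem \ref{thm:stair} and Lemma \ref{lem:select} handle $W$, $P$ and $D$.

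For $n/m$, let $M$ be the total weight of the $m$ heaviest jobs. With probability $\frac12$ we always keep the $m$ heaviest jobs seen so far, one per machine, and gain at least $M$. This suffices if $n\leq m$. Otherwise, number the jobs in order of release. For $t>m$, let $b_t$ be the class of the $m$th heaviest of the first $t$ jobs. This sequence is non-decreasing, and $m2^{b_n}\leq M$. The \textit{band} at step $t$ is the set of classes in $[b_t-2\log(t/m),\,b_t]$. A job $j>m$ is \textit{stable} if $a_j$ is in the band at every step $t\geq j$.

The jobs that are not stable weigh at most $8M$. The first $m$ jobs weigh at most $M$. A later job $j$ that is above the band at some step $t\geq j$ has $a_j>b_j$, and each class has fewer than $m$ such jobs. Those with $a_j>b_n$ weigh at most $M$, and the others at most $m\sum_{a\leq b_n}2^{a+1}\leq4M$. A job that is below the band at some step $t\geq j$ has $w_j\leq2^{b_n+1}(m/j)^2$. These bounds sum to at most $2M$ over $j>m$.

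With the remaining probability $\frac12$, we proceed as follows. A class that leaves the band gives up its label and abandons its jobs. A class that enters then takes the smallest free label, and starts a fresh copy of the algorithm of Theorem \ref{thm:stair} for that class. Each new job in the band goes to the copy for its class. At most $1+2\log(n/m)$ labels are used, and every stable job goes to a copy that is never abandoned. Lemma \ref{lem:select}, with the labels as parts, gives an expected gain of $\Omega((OPT-8M)/(1+\log(n/m)))$. Together with the gain of $M$, this proves the bound.
\end{proof}

\subsection{Connection to Interval Selection}

When all laxities are zero, our problem is weighted interval selection with revoking, with intervals arriving by start time. In this case Lemma \ref{lem:lb} loses nothing, not even a constant factor.

\begin{theorem}
For intervals with weights in a known range $[1,W]$, and for every $m$, the optimal randomized competitive ratio is exactly $1+\ln W$.
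\end{theorem}
\begin{proof}
The upper bound uses the random threshold of online search \cite{EFKT}. Choose $\tau=1$ with probability $1/(1+\ln W)$, and give $\tau$ the density $1/(\tau(1+\ln W))$ on $(1,W]$. Faigle and Nawijn \cite{FN} give a deterministic online algorithm that completes a maximum number of intervals on $m$ machines. Run it on the intervals of weight at least $\tau$, and let $F(\tau)$ be that maximum number. We gain at least $\tau F(\tau)$, so
\[
(1+\ln W)\,\E[ALG]\geq F(1)+\int_1^WF(\tau)\,d\tau\geq OPT .
\]
The last step holds because an optimal solution has at most $F(\tau)$ intervals of weight at least $\tau$.

For the lower bound let $W>1$, and apply Lemma \ref{lem:lb} with $v_i=W^{(i-1)/(k-1)}$ and $x_i=L^i$. As $L\to\infty$ we have $B\to1$. The ratio is thus at least $S=1+(k-1)(1-W^{-1/(k-1)})$, which tends to $1+\ln W$ as $k\to\infty$.
\end{proof}

\begin{theorem}
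No randomized algorithm has a ratio below $k$ for intervals with $k$ different lengths and arbitrary weights, even if they arrive by start time.
\end{theorem}
\begin{proof}
Apply Lemma \ref{lem:lb} with $v_i=L^i$ and $x_i=L^{2i}$. As $L\to\infty$, we have $S\to k$ and $B\to1$.
\end{proof}

\section{Conclusions \& Open Problems}

Our randomized bounds are tight up to constant factors, but our deterministic bounds are not. For fixed $m\geq2$, Theorems \ref{thm:det} and \ref{thm:detlb} differ by a factor of order $\log(2/\eps)$. The deterministic algorithm also migrates jobs within a group, and we do not know whether it has to.

The constant in Theorem \ref{thm:stair} is very large, and a small one would be of interest even for unit weights. Theorem \ref{thm:depth} uses the catalog to form the staircases. Can an algorithm be $O(\kappa)$-competitive when $\kappa$ is the depth of the pairs that actually appear, and no catalog is given? Lastly, the randomized ratio for weighted intervals with $k$ lengths on one machine is now between $k$ and $2k$, and its exact value remains open.

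\begin{thebibliography}{99}

\bibitem{Baruah} S. Baruah, G. Koren, D. Mao, B. Mishra, A. Raghunathan, L. Rosier, D. Shasha and F. Wang. On the competitiveness of on-line real-time task scheduling. \textit{Real-Time Systems} 4, 1992.

\bibitem{BHM} A. Borodin, C. He and N. Mottu. Revisiting real-time interval and throughput maximization. arXiv:2607.16163, 2026.

\bibitem{BK} A. Borodin and C. Karavasilis. Any-order online interval selection. \textit{WAOA}, 2023. arXiv:2303.06127.

\bibitem{CI} R. Canetti and S. Irani. Bounding the power of preemption in randomized scheduling. \textit{SIAM Journal on Computing} 27, 1998.

\bibitem{CEMSS} L. Chen, F. Eberle, N. Megow, K. Schewior and C. Stein. A general framework for handling commitment in online throughput maximization. \textit{Mathematical Programming} 183, 2020.

\bibitem{DJT} C. D\"urr, \L. Je\.z and Nguyen Kim Thang. Online scheduling of bounded length jobs to maximize throughput. \textit{Journal of Scheduling} 15, 2012. arXiv:0902.2209.

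\bibitem{Eberle} F. Eberle. $O(1/\eps)$ is the answer in online weighted throughput maximization. \textit{STACS}, 2024. arXiv:2310.16697.

\bibitem{EFKT} R. El-Yaniv, A. Fiat, R. M. Karp and G. Turpin. Optimal search and one-way trading online algorithms. \textit{Algorithmica} 30, 2001.

\bibitem{FN} U. Faigle and W. M. Nawijn. Note on scheduling intervals on-line. \textit{Discrete Applied Mathematics} 58, 1995.

\bibitem{FPZ} S. P. Y. Fung, C. K. Poon and F. Zheng. Improved randomized online scheduling of intervals and jobs. \textit{Theory of Computing Systems} 55, 2014.

\bibitem{KP00} B. Kalyanasundaram and K. Pruhs. Speed is as powerful as clairvoyance. \textit{Journal of the ACM} 47, 2000.

\bibitem{KP03} B. Kalyanasundaram and K. Pruhs. Maximizing job completions online. \textit{Journal of Algorithms} 49, 2003.

\bibitem{MOCA} G. Koren and D. Shasha. MOCA: a multiprocessor on-line competitive algorithm for real-time system scheduling. \textit{Theoretical Computer Science} 128, 1994.

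\bibitem{Dover} G. Koren and D. Shasha. $D^{over}$: an optimal on-line scheduling algorithm for overloaded uniprocessor real-time systems. \textit{SIAM Journal on Computing} 24, 1995.

\bibitem{LMNY} B. Lucier, I. Menache, J. Naor and J. Yaniv. Efficient online scheduling for deadline-sensitive jobs. \textit{SPAA}, 2013.

\bibitem{MPSZ} B. Moseley, K. Pruhs, C. Stein and R. Zhou. A competitive algorithm for throughput maximization on identical machines. \textit{IPCO}, 2022. arXiv:2111.06564.

\bibitem{Ting} H.-F. Ting. A near optimal scheduler for on-demand data broadcasts. \textit{Theoretical Computer Science} 401, 2008.

\bibitem{Woeginger} G. J. Woeginger. On-line scheduling of jobs with fixed start and end times. \textit{Theoretical Computer Science} 130, 1994.

\end{thebibliography}

\end{document}
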